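# Identification Over Memoryless Broadcast Systems With Any Number of Receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study message identification from one sender to $K$ receivers over a finite memoryless channel, under the maximal error criterion. The sender may randomize, may know a channel state causally or noncausally, and may receive noisy feedback. We prove that the identification capacity region of every such system equals its common randomness capacity region. We also determine the rates achievable with fixed error probabilities, up to boundary cases. In particular, a strong converse holds when the error probabilities of all the receivers sum to less than $1$. Single-letter formulas follow for degraded broadcast channels with $K$ receivers and for channels whose state is known noncausally to the sender. The converse rests on a quantization theorem for discrete memoryless channels. Every input distribution can be partitioned into cells so that the output almost determines the cell, and most cells have an output distribution close in total variation to a fixed family with only $\exp(e^{\epsilon n})$ members.

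## I. Introduction

In identification (ID), a receiver only has to decide whether one message of its own choice was sent. Ahlswede and Dueck [1] showed that about $\exp(e^{nC})$ messages can be identified in $n$ uses of a discrete memoryless channel (DMC) of capacity $C$. Han and Verdú [2] derived the strong converse from channel resolvability: they replaced each input distribution by a random sample from it and counted the possible samples.

There is a general construction of ID codes [3]. The sender and a receiver first agree on $nR$ nats of common randomness, and the sender then transmits a short hash of the message. This achieves ID rate $R$, so common randomness capacities [4] are lower bounds on ID capacities. Whether these bounds are tight is a recurring question in the subject. They are tight with complete noiseless feedback [3], [5], but not for all channel models [6, Sec. 2.4]. For noisy feedback, the bounds of Ahlswede and Zhang [7] do not meet.

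The best known instance is the broadcast channel, first studied by Verboven and van der Meulen [8]. Ahlswede [9] claimed that the common randomness region is optimal for two receivers when the errors decay polynomially. Bracher and Lapidoth [10] found a gap in his converse, and noted that the maximal error problem is open even for degraded channels; see also [11]. They solved the two-receiver problem under an average error criterion, where the region can be strictly larger.

The difficulty is that sampling pays for all of $I(X^n;Y^n)$, even when the receiver can decode none of it. With one receiver and no state this costs nothing, because the sender could have thinned its input to a good code. With several receivers, thinning the input for one of them harms the others. Sarkar and Dey [12] met a related loss for noisy permutation channels, and removed it with a quantizer adapted to the channel. We follow that lead for memoryless channels, and construct a quantizer that pays only for decodable information.

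Our main result, Theorem 1, shows that the common randomness bound is tight for any number of receivers, with or without state information and noisy feedback. It also describes the dependence on the error probabilities. The quantizer is Theorem 2. It holds for each input distribution separately, so it can be applied to all the receivers of one code at once.

The proof uses several known ideas. Decomposing a measure on a product space into concentrated measures is due to Austin [13]. The link between strong data processing and convex envelopes is from [14], and the link between small-set expansion and the number of large eigenvalues is from [15]. Moreau envelopes were combined with Langevin dynamics, for log-concave sampling, in [16]. Conditioning on a success event to obtain a strong converse follows [17]. The central new step is Proposition 1, which shows that certain output distributions are close to images of a Gaussian vector under polynomial maps of bounded degree.

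Section II sets up the problem, Section III lists the known results that we use, and Section IV states our results. Theorem 1 is proved in Sections V and VI. Theorem 2 is proved in Section VII, using tools developed in Sections VIII–X. Section XI concludes.

## II. Notations and Problem Setup

### A. General notations and definitions

Logarithms are natural and channel alphabets are finite. We write $PW$ for the output distribution of a channel $W$ with input distribution $P$. Inequalities between measures are pointwise. Total variation distance is $d_{\rm TV}$, Hamming distance is $d_H$, and $W_2$ is the quadratic Wasserstein distance on Euclidean space. For distributions on $\mathcal A^n$, $\bar d(\rho,\rho')$ is the minimum of $\frac1n\mathbb E\,d_H$ over their couplings. The distance to a set is the infimum of the distances to its members.

For an alphabet of size $q$, put $\phi(x)=h(\min\{x,\frac12\})+x\ln q$, where $h$ is the binary entropy function. Since the negative part of $\ln(\rho/\pi)$ has $\rho$-mean at most $1$,
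$$\rho\{\ln(\rho/\pi)>s\}\le \frac{D(\rho\|\pi)+1}{s},\qquad s>0. \tag{1}$$

### B. Memoryless broadcast systems

The states $S_t$ are i.i.d. with distribution $p_S$. At time $t$ the sender chooses $X_t$, and a memoryless channel $\Gamma(f,y_1,\dots,y_K\mid x,s)$ produces feedback $F_t$ and outputs $Y_{1,t},\dots,Y_{K,t}$. Receiver $k$ observes $Y_k^n$.

A *strategy* chooses $X_t$ using private randomness, $F^{t-1}$, and either $S^t$ (causal model) or $S^n$ (noncausal model). Constant $S$ and $F$ give the usual broadcast channel. Side information at a receiver can be included in its output.

The sender's *view* is $V^n$, where $V_t=(S_t,X_t,F_t)$. Given the view and the private randomness, $Y_k^n$ has distribution $W_k^n(\cdot|V^n)$, where $W_k(y|s,x,f)$ is the DMC obtained by conditioning $\Gamma$.

We assume that each receiver is *reachable*: two strategies of some length give different distributions to its output. An unreachable receiver cannot distinguish even two messages, and may be deleted.

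### C. Identification codes and common randomness

**Definition 1.** An ID code of length $n$ and sizes $N_1,\dots,N_K$ has a strategy for each tuple $\mathbf m\in\prod_k[1:N_k]$, and acceptance sets $\mathcal D_{k,i}\subset\mathcal Y_k^n$ for $i\in[1:N_k]$. The error of receiver $k$ is the sum of its maximal Type-I and Type-II error probabilities,
$$\max_{\mathbf m}\Pr(Y_k^n\notin\mathcal D_{k,m_k}\mid\mathbf m)+\max_{\mathbf m}\max_{i\ne m_k}\Pr(Y_k^n\in\mathcal D_{k,i}\mid\mathbf m).$$
Let $\boldsymbol\lambda\in(0,1)^K$. A vector $\mathbf R\ge0$ is *$\boldsymbol\lambda$-achievable* if, for every $\epsilon>0$ and infinitely many $n$, there is a code with $N_k\ge\lfloor\exp(e^{n(R_k-\epsilon)})\rfloor$ and error at most $\lambda_k$ for all $k$. The *ID capacity region* consists of the vectors that are $\boldsymbol\lambda$-achievable for every $\boldsymbol\lambda$.

**Definition 2.** The *common randomness region* $\mathcal C$ consists of the vectors $\mathbf R\ge0$ with the following property. For every $\epsilon>0$ there are a length $n$, a strategy, and finite random variables $U_1,\dots,U_K$ computed from the sender's view and private randomness, such that
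$$H(U_k)\ge n(R_k-\epsilon),\qquad H(U_k|Y_k^n)\le\epsilon n\qquad\text{for all }k. \tag{2}$$

The $U_k$ may be dependent. Section V turns (2) into agreement with vanishing error probability, so $\mathcal C$ is the usual common randomness capacity region. For $A\subset[1:K]$, let $\mathbf R_A$ be $\mathbf R$ with the entries outside $A$ set to zero.

## III. Background and Known Results

**Fact 1 (Fano; Marton [18]).** If $\mathbb E\,d_H(B,B')\le xn$ for random words of length $n$, then $H(B|B')\le n\phi(x)$. If $\pi$ is a product distribution, then $\bar d(\rho,\pi)\le\sqrt{D(\rho\|\pi)/(2n)}$.

**Fact 2 (Strong functional representation [19]).** For finite random variables $X,M$, there is a random variable $\Omega$ independent of $X$ such that $M=f(X,\Omega)$ and $H(M|\Omega)\le I(X;M)+\ln(I(X;M)+1)+4$.

Let $\gamma$ be the standard Gaussian distribution on $\mathbb R^N$, and let $J(\rho|\pi)=\int|\nabla\ln(d\rho/d\pi)|^2d\rho$. Let $\rho^{(r)}$ be the distribution of $e^{-r}Z+\sqrt{1-e^{-2r}}\,\xi$, for independent $Z\sim\rho$ and $\xi\sim\gamma$.

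**Fact 3 ([20]).** We have $W_2^2(\rho,\gamma)\le2D(\rho\|\gamma)\le J(\rho|\gamma)$, and $J(\rho^{(r)}|\gamma)$ is nonincreasing in $r$. For the smooth positive densities used below, de Bruijn's identity gives
$$D(\rho\|\pi)-D(\rho^{(\kappa)}\|\pi^{(\kappa)})=\int_0^\kappa J(\rho^{(r)}|\pi^{(r)})\,dr. \tag{3}$$
If $\ln\pi$ is smooth with bounded Hessian, the diffusion $dZ_t=\nabla\ln\pi(Z_t)dt+\sqrt2\,dB_t$ preserves $\pi$. Its marginals $\rho_t$ satisfy $\int_1^\infty J(\rho_t|\pi)dt\le D(\rho_1\|\pi)$.

**Fact 4 ([21] and tensorization).** For each $a$ there is $C_a<\infty$ with the following property. Let $\pi$ be a product whose factors are each a standard Gaussian convolved with a distribution on a ball of radius $a$. Then $D(\rho\|\pi)\le C_aJ(\rho|\pi)$ for all $\rho$.

## IV. Main Results

### A. Identification

**Theorem 1.** Consider any memoryless broadcast system with reachable receivers.

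(i) *Achievability:* Suppose there is a random set $A\subset[1:K]$ such that $\mathbf R_A\in\mathcal C$ almost surely and $\Pr(k\notin A)<\lambda_k$ for all $k$. Then $\mathbf R$ is $\boldsymbol\lambda$-achievable, with codes of all large lengths.

(ii) *Converse:* If $\mathbf R$ is $\boldsymbol\lambda$-achievable, there is a random set $A$ such that $\mathbf R_A\in\mathcal C$ almost surely and $\Pr(k\notin A)\le\lambda_k$ for all $k$.

When $\sum_k\lambda_k<1$, the set in (ii) equals $[1:K]$ with positive probability. This gives the following.

**Corollary 1.** The ID capacity region is $\mathcal C$. Moreover, the set of $\boldsymbol\lambda$-achievable vectors is $\mathcal C$ whenever $\sum_k\lambda_k<1$.

For two receivers without state or feedback, this is the equality asked for in [9], [10]. In general $\mathcal C$ is a multi-letter region. The next corollary, proved in Appendix B, evaluates it in two further cases.

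**Corollary 2.** (i) Suppose there is no state or feedback, and $Y_k$ is a degraded version of $Y_{k+1}$ for each $k<K$. The ID capacity region consists of the vectors satisfying
$$R_k\le\sum_{l=1}^kI(T_l;Y_l|T_{l-1}),\qquad k\in[1:K],$$
for some Markov chain $T_1-\dots-T_K=X$, with $T_0$ constant.

(ii) With one reachable receiver, noncausal state information and no feedback, the ID capacity is the maximum of $I(T;Y)$ over $p(t,x|s)$ subject to $I(T;S)\le I(T;Y)$.

**Remark 1.** Suppose receiver $k$ sees a binary input through an erasure channel with success probability $c_k$, where $0<c_1<\dots<c_K$. The region is $R_k\le\sum_{l\le k}c_lx_l$, with $x_l\ge0$ and $\sum_lx_l\le\ln2$. It excludes the vector of individual capacities. For $K=2$ and $\lambda_1+\lambda_2>1$, Theorem 1(i) achieves that vector by serving one receiver at random. So the threshold $1$ in Corollary 1 cannot be raised.

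**Remark 2.** For two receivers, $\mathcal C$ is attained by transmitting nested messages [9]. This fails for three. Let $X=(a,b)$ consist of two bits, with $Y_1=a$, $Y_2=b$ and $Y_3=X$. Then $(1,1,2)\ln2\in\mathcal C$. But if receivers 1 and 2 decode the same message at rate $\ln2$, then $a^n$ and $b^n$ almost determine each other, and receiver 3 also gets only $\ln2$.

### B. Quantization of output distributions

**Theorem 2.** Let $W$ be a DMC from $\mathcal X$ to $\mathcal Y$, and let $\epsilon>0$. For every large $n$ there is a set $\mathcal F$ of at most $\exp(e^{\epsilon n})$ distributions on $\mathcal Y^n$ with the following property. For every distribution of $X^n$ there is a function $U=f(X^n)$ such that
$$H(U|Y^n)\le\epsilon n,\qquad \mathbb E\,d_{\rm TV}(P_{Y^n|U},\mathcal F)\le\epsilon.$$

*Proof outline of Theorems 1 and 2:* We partition the input into cells on which a strong data processing inequality holds, at a cost that the output almost entirely recovers. The output distribution of such a cell is close, in transport distance, to a polynomial image of a Gaussian vector. There are few such images. A spectral argument then refines this coarse description to total variation accuracy, which proves Theorem 2.

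For the converse, cells of large probability are few, so they can describe only a small fraction of the messages of an ID code. Most messages therefore put substantial mass on small cells. The labels of those cells are the required common randomness.

## V. Proof of Theorem 1, Part (i)

The construction is the one in [3]. By reachability, two strategies serve as the inputs of a DMC of positive capacity to any chosen receiver. Hence there is $c_0>0$ such that $\ell$ nats can be sent to that receiver in $\lceil\ell/c_0\rceil$ uses, with error tending to zero as $\ell\to\infty$.

First let $\mathbf R\in\mathcal C$. Take a strategy of length $n_0$ satisfying (2), and repeat it $L$ times. Send receiver $k$ a Slepian–Wolf index of $U_k^L$ with $2\epsilon n_0L$ nats. It then recovers $U_k^L$ with probability tending to $1$. Also with probability tending to $1$, $U_k^L$ lies in a typical set whose points have probability at most $p_k=e^{-Ln_0(R_k-2\epsilon)}$.

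For each message $i$ of receiver $k$, draw a uniformly random function $g_{k,i}$ from the values of $U_k^L$ to $[1:L]$. By Hoeffding's inequality, two of these functions agree on typical points of total probability more than $2/L$ with probability at most $\exp(-2/(L^2p_k))$. So we can choose $N_k=\lfloor\exp(1/(L^2p_k))\rfloor$ functions with no such pair.

The sender transmits $g_{k,m_k}(U_k^L)$ to receiver $k$ in $o(L)$ further uses. The receiver accepts $i$ if this value equals $g_{k,i}$ evaluated at its estimate of $U_k^L$. Both maximal errors vanish, and the total length is $Ln_0(1+2K\epsilon/c_0)+o(L)$. Since $\epsilon$ is arbitrary, padding gives codes for $\mathbf R$ at all large lengths.

In general, the sender draws $A$, announces it to every receiver in $o(n)$ uses, and runs the code for $\mathbf R_A$. Receivers outside $A$ reject. The error of receiver $k$ is at most $\Pr(k\notin A)+o(1)$. ∎

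## VI. Proof of Theorem 1, Part (ii)

We use Theorem 2 and the following lemma, which is proved in Appendix A. It lets the sender imitate conditioning on an event that depends on the state and the feedback.

**Lemma 1.** Let $P$ be the distribution of the view under some strategy, and let $P(E)\ge c>0$. There is a strategy under which the sender also generates a word $\tilde V^n\sim P(\cdot|E)$ with $\mathbb E\,d_H(V^n,\tilde V^n)\le\sqrt{n\ln(1/c)}$.

Fix $\epsilon>0$ and take a code as in Definition 1, with $n$ large. Let $\nu_{k,\mathbf m}$ be the distribution of $Y_k^n$ under $\mathbf m$. If $\mathbf m$ and $\mathbf m'$ differ in the $k$th entry, the set $\mathcal D_{k,m_k}$ shows that
$$d_{\rm TV}(\nu_{k,\mathbf m},\nu_{k,\mathbf m'})\ge1-\lambda_k. \tag{4}$$

Let $\mathcal F_k$ be the family given by Theorem 2 for $W_k$. For each $\mathbf m$, apply that theorem to the distribution of the view. This gives a label $U_k=f_{k,\mathbf m}(V^n)$. Call a value of $U_k$ *heavy* if its probability exceeds $e^{-n(R_k-4\epsilon)}$. Call $\mathbf m$ *bad for $k$* if the heavy values have total probability more than $\lambda_k+3\epsilon$.

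We claim that the fraction of tuples bad for $k$ tends to zero. If $R_k\le4\epsilon$, there are no heavy values. Otherwise there are at most $e^{n(R_k-4\epsilon)}$ of them. For each heavy value, round its probability down to a multiple of $\epsilon e^{-nR_k}$, and replace its conditional output distribution by a nearest member of $\mathcal F_k$. Let $\tilde\nu_{k,\mathbf m}$ be the resulting weighted sum. For large $n$, the number of possible sums is at most
$$\big((1+e^{nR_k}/\epsilon)\,|\mathcal F_k|\big)^{e^{n(R_k-4\epsilon)}}\le\exp(e^{n(R_k-2\epsilon)})=o(N_k). \tag{5}$$

The distribution $\nu_{k,\mathbf m}$ is within total variation $\epsilon$ of a distribution that dominates $\tilde\nu_{k,\mathbf m}$. If $\mathbf m$ is bad for $k$, then $\tilde\nu_{k,\mathbf m}$ has mass more than $\lambda_k+2\epsilon$, because rounding loses at most $\epsilon$. Two bad tuples with the same sum therefore have output distributions at distance less than $1-\lambda_k$. By (4), they cannot differ in the $k$th entry. Fixing the other entries and using (5) proves the claim.

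Hence, for large $n$, some $\mathbf m$ is bad for no receiver. Under this $\mathbf m$, let $A$ be the set of $k$ for which $U_k$ is not heavy. It is a function of the view, and $\Pr(k\notin A)\le\lambda_k+3\epsilon$.

Now let $\epsilon\to0$ and $n\to\infty$ along a sequence on which the distribution of $A$ converges. The limit satisfies $\Pr(k\notin A)\le\lambda_k$. It remains to show that $\mathbf R_B\in\mathcal C$ for every $B$ in its support.

For such a $B$, the event $E=\{A=B\}$ eventually has probability at least some fixed $c>0$. For $k\in B$,
$$H(U_k|E)\ge n(R_k-4\epsilon)-\ln(1/c),\qquad H(U_k|Y_k^n,E)\le\epsilon n/c. \tag{6}$$
Use the strategy of Lemma 1, and put $\tilde U_k=f_{k,\mathbf m}(\tilde V^n)$. Construct $\tilde Y_k^n$ by copying $Y_{k,t}$ when $\tilde V_t=V_t$, and drawing afresh from $W_k(\cdot|\tilde V_t)$ otherwise. Then $(\tilde U_k,\tilde Y_k^n)$ has the conditional distribution used in (6). By Fact 1,
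$$H(\tilde U_k|Y_k^n)\le H(\tilde U_k|\tilde Y_k^n)+H(\tilde Y_k^n|Y_k^n)\le\epsilon n/c+o(n).$$
Taking constant labels for $k\notin B$ shows that $\mathbf R_B\in\mathcal C$. ∎

## VII. Proof of Theorem 2

Fix $\sigma,\tau\in(0,\frac12)$. Let $W_+$ be the channel with output alphabet $\mathcal O=\mathcal X\sqcup\mathcal Y$ that reveals its input with probability $\sigma$, and otherwise acts as $W$. Passing the revealed inputs through $W$ turns the output of $W_+$ into that of $W$. From now on $q=|\mathcal O|$, and $X-O-Y$ denote the $n$-letter input and these two outputs. Fact 1 gives $H(O|Y)\le n\phi(\sigma)$.

**Definition 3.** A distribution $P$ on $\mathcal X^n$ is *stable* if
$$D(QW_+^n\|PW_+^n)\le(1-\tau)D(Q\|P)\qquad\text{for all }Q\ll P.$$
Let $\mathcal Q_n$ be the set of distributions $Q$ such that $Q\le e^{\sqrt n}P$ for some stable $P$.

We state four results, whose proofs occupy the next three sections. Their constants may depend on $W,\sigma,\tau$, but not on the input distributions.

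**Lemma 2.** For every distribution of $X$ there is $U=f(X)$ with $H(U|O)\le3\tau n\ln|\mathcal X|+o(n)$ and $\mathbb E\,d_{\rm TV}(P_{X|U},\mathcal Q_n)=o(1)$.

**Lemma 3.** If $P$ is stable and $\nu=PW_+^n$, then $\bar d(\rho,\nu)\le\sqrt{D(\rho\|\nu)/(\tau n)}$ for every $\rho$.

**Proposition 1 (Coarse quantization).** For every $\delta>0$ there is $c<\infty$ such that the following holds for large $n$. There is a set $\mathcal G$ of at most $\exp(n^c)$ distributions on $\mathcal O^n$ with $\bar d(PW_+^n,\mathcal G)\le\delta$ for every stable $P$.

**Proposition 2 (Fine quantization).** For all $\theta\in(0,1)$ and $\chi>0$ there is $\delta>0$ such that the following holds for large $n$. Let $Q_1,\dots,Q_M\in\mathcal Q_n$. Suppose that all $Q_iW_+^n$ lie within $\bar d$-distance $2\delta$ of one distribution, and that $d_{\rm TV}(Q_iW^n,Q_jW^n)\ge\theta$ for $i\ne j$. Then $\ln M\le e^{4\chi n}$.

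To prove Theorem 2, assume $\epsilon<1$. Choose $\sigma,\tau$ with $\phi(\sigma)\le\epsilon/2$ and $3\tau\ln|\mathcal X|\le\epsilon/4$. Put $\theta=\epsilon/2$ and $\chi=\epsilon/5$. Take $\delta$ from Proposition 2, and then $\mathcal G$ from Proposition 1.

By Lemma 3, for large $n$ every $Q\in\mathcal Q_n$ has $QW_+^n$ within $2\delta$ of a member of $\mathcal G$. For each member, choose a maximal $\theta$-separated set among the corresponding distributions $QW^n$. Let $\mathcal F$ be the union of these sets. Then $\ln|\mathcal F|\le n^c+e^{4\chi n}\le e^{\epsilon n}$, and $d_{\rm TV}(QW^n,\mathcal F)\le\theta$ for all $Q\in\mathcal Q_n$.

The label from Lemma 2 satisfies $\mathbb E\,d_{\rm TV}(P_{Y|U},\mathcal F)\le\theta+o(1)\le\epsilon$. It also satisfies $H(U|Y)\le H(U|O)+H(O|Y)\le\epsilon n$. ∎

## VIII. Stable Distributions and Proofs of Lemmas 2 and 3

*Proof of Lemma 2:* Choose $M$, with $M-X-O$, to maximize $I(M;O)-(1-\tau)I(M;X)$. This is a concave envelope problem on a simplex, so a finite $M$ attains the maximum. The maximum is nonnegative.

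Every component $P_m=P_{X|M=m}$ is stable. To see this, let $Q\ll P_m$ and split $P_m=xQ+(1-x)Q'$ for small $x>0$. The objective changes by $\Pr(M=m)$ times
$$x\big[D(QW_+^n\|P_mW_+^n)-(1-\tau)D(Q\|P_m)\big]+O(x^2),$$
and this cannot be positive.

By Fact 2, write $M=f(X,\Omega)$, where $\Omega$ is independent of $(X,O)$ and $H(M|\Omega)\le I(M;X)+c_n$ with $c_n=O(\ln n)$. Since $I(M;O|\Omega)=I(M,\Omega;O)\ge I(M;O)$,
$$H(M|O,\Omega)\le\tau I(M;X)+c_n\le\tau n\ln|\mathcal X|+c_n.$$
Also,
$$\mathbb E\,D(P_{X|M,\Omega}\|P_M)=I(X;\Omega|M)=H(M|\Omega)-I(M;X)\le c_n.$$
By Markov's inequality, there is a value $\omega$ of $\Omega$ for which both quantities are at most three times these bounds. Put $U=f(X,\omega)$.

Finally, let $P$ be stable and let $Q$ be arbitrary. Conditioning $Q$ on $\{Q\le e^{\sqrt n-1}P\}$ and using (1) gives
$$d_{\rm TV}(Q,\mathcal Q_n)\le\frac{2(D(Q\|P)+1)}{\sqrt n-1}.$$
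Apply this to each $P_{X|U=u}$ and average. ∎

*Proof of Lemma 3:* We use Herbst's argument and the duality of [22]. Let $f$ be $1$-Lipschitz for $d_H$. Put $g(x)=\mathbb E[f(O)|X=x]$ and $\psi(s)=\ln\mathbb E\,e^{sg(X)}$, and let $Q_s=Pe^{sg-\psi(s)}$. McDiarmid's inequality, applied given $X$, yields
$$\ln\mathbb E\,e^{sf(O)}\le\psi(s)+s^2n/8. \tag{7}$$

Let $R_s(x,o)$ be proportional to $P(x)W_+^n(o|x)e^{sf(o)}$. It has the same conditional distribution of $X$ given $O$ as $P\times W_+^n$. Stability and the chain rule therefore give
$$\tau D(Q_s\|P)\le D(Q_s\|P)-D(Q_sW_+^n\|\nu)\le D(Q_s\times W_+^n\|R_s).$$
The right side equals $\ln\mathbb E\,e^{sf(O)}-\psi(s)$, which is at most $s^2n/8$.

Since $D(Q_s\|P)=s^2(\psi(s)/s)'$, integration gives $\psi(s)\le s\,\mathbb Ef+s^2n/(8\tau)$ for $s>0$. With (7), this gives $\ln\mathbb E\,e^{s(f-\mathbb Ef)}\le s^2n/(4\tau)$. Hence
$$\mathbb E_\rho f-\mathbb E_\nu f\le D(\rho\|\nu)/s+sn/(4\tau).$$
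Optimize over $s$ and use Kantorovich duality. ∎

## IX. Coarse Quantization and Proof of Proposition 1

Let $P$ be stable and $\nu=PW_+^n$. Put $N=qn$, and let $\mathbf e(o)\in\mathbb R^N$ be the concatenation of the unit vectors representing $o_1,\dots,o_n$. Thus $|\mathbf e(o)|^2=n$. Fix $a\ge1$ with $36(16+q)/a^2\le\delta$. We will choose a small $\kappa\le\frac12$, and then a small $\eta\le\kappa$. None of the constants below depends on $P$ or $n$.

For $0<b\le a$, let $p_b$ be the distribution of $b\,\mathbf e(O)+\xi$, where $\xi\sim\gamma$ is independent of $O\sim\nu$. Then $p_b^{(r)}=p_{be^{-r}}$ and $dp_b/d\gamma=e^{\Phi_b}$, where
$$\Phi_b(z)=\ln\sum_o\nu(o)\exp\big(b\langle z,\mathbf e(o)\rangle-b^2n/2\big).$$
This function is smooth and convex, and $|\nabla\Phi_b|\le a\sqrt n$.

We first record that
$$D(\rho\|p_b)\le xn\ \Longrightarrow\ W_2^2(\rho,p_b)\le\omega(x)n,\qquad\omega(x):=4x+4a^2\sqrt{x/\tau}. \tag{8}$$
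Indeed, draw $Z\sim\rho$, and draw $O'$ from the posterior distribution of $O$ given $b\,\mathbf e(O)+\xi=Z$. By the chain rule, both the divergence of $O'$ from $\nu$ and the conditional divergence of $Z-b\,\mathbf e(O')$ from $\gamma$, given $O'$, are at most $xn$. Couple the first pair by Lemma 3 and the second by Fact 3. Then use $|\mathbf e(o)-\mathbf e(o')|^2=2d_H(o,o')$.

**Step 1: Choice of the noise level.** The quantity $J(p_b|\gamma)$ lies in $[0,a^2n]$ and is nondecreasing in $b$. So some $b=ae^{-j\kappa}$, with $0\le j<\lfloor1/\kappa\rfloor$, satisfies
$$J(p|\gamma)-J(p^{(\kappa)}|\gamma)\le2a^2\kappa n,\qquad p:=p_b. \tag{9}$$
Write $\Phi=\Phi_b$ and $\Phi'=\Phi_{be^{-\kappa}}$. Note that $be^{-\kappa}\ge a/3$.

**Step 2: Smoothing.** Define the Moreau envelope
$$\hat\Phi(z)=\min_w\{\Phi(w)+|z-w|^2/(2\eta)\}.$$
Its minimizer satisfies $z=w+\eta\nabla\Phi(w)$, and $\nabla\hat\Phi(z)=\nabla\Phi(w)$. Hence $\hat\Phi$ is smooth, $0\preceq\nabla^2\hat\Phi\preceq\eta^{-1}I$, and $|\nabla\hat\Phi|\le a\sqrt n$. The tangent inequalities for $\Phi$ at $z$ and at $w$ give, respectively,
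$$\Phi-\tfrac\eta2|\nabla\Phi|^2\le\hat\Phi\le\Phi-\tfrac\eta2|\nabla\hat\Phi|^2. \tag{10}$$

Let $\hat p$ be proportional to $e^{\hat\Phi}\gamma$. By Jensen's inequality and (10), $\ln\int e^{\hat\Phi-\Phi}dp\ge-\frac\eta2J(p|\gamma)$. Using (10) again,
$$0\le D(\hat p\|p)=\int(\hat\Phi-\Phi)\,d\hat p-\ln\int e^{\hat\Phi-\Phi}dp\le\tfrac\eta2\big(J(p|\gamma)-J(\hat p|\gamma)\big).$$
Therefore
$$J(\hat p|\gamma)\le J(p|\gamma),\qquad D(\hat p\|p)\le\eta a^2n/2. \tag{11}$$

**Step 3: A diffusion.** Let $Z_0\sim\hat p$ and
$$dZ_t=(\nabla\hat\Phi(Z_t)-Z_t)\,dt+\sqrt2\,dB_t. \tag{12}$$
This process is stationary. Fact 3 and (11) give $\mathbb E|Z_t|^2\le2N+2a^2n$.

Compare (12) with the process obtained by deleting $\nabla\hat\Phi$. By Girsanov's theorem, their distributions at time $1$, from any common starting point, have divergence at most $a^2n/4$. The second distribution is Gaussian with covariance $(1-e^{-2})I$, so its log-density with respect to $\gamma$ at $z$ is at most $N/10+|z|^2/2$. It follows that
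$$I(Z_0;Z_1)\le\mathbb E\,D(P_{Z_1|Z_0}\|\gamma)\le2(a^2+q)n.$$

Put $t_*=1+2(a^2+q)/\kappa$ and $U=Z_0$. By Fact 3, there is $t\in[1,t_*]$ such that $\rho_U:=P_{Z_t|U}$ satisfies $\mathbb E\,J(\rho_U|\hat p)\le\kappa n$. Since $\mathbb E\rho_U=\hat p$, the cross term vanishes when we expand the square in $J(\rho_U|\gamma)$. Thus
$$\mathbb E\,J(\rho_U|\gamma)=J(\hat p|\gamma)+\mathbb E\,J(\rho_U|\hat p)\le J(p|\gamma)+\kappa n. \tag{13}$$

**Step 4: Return to the original distribution.** By (3),
$$\int_0^\kappa\mathbb E\,J(\rho_U^{(r)}|p^{(r)})\,dr=\mathbb E\big[D(\rho_U\|\gamma)-D(\rho_U^{(\kappa)}\|\gamma)\big]-\Big[\int\Phi\,d\hat p-\int\Phi'\,d\hat p^{(\kappa)}\Big].$$
By Fact 3 and (13), the first term is at most $\kappa(J(p|\gamma)+\kappa n)$.

In the second bracket, replace $\hat p$ by $p$. By (8), (11), data processing and the Lipschitz bound on $\Phi$ and $\Phi'$, this changes the bracket by at most $2a\sqrt{\omega(\eta a^2/2)}\,n$. Choose $\eta$ so that this is at most $\kappa^2n$. After the replacement, the bracket equals
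$$D(p\|\gamma)-D(p^{(\kappa)}\|\gamma)\ge\kappa J(p^{(\kappa)}|\gamma).$$
Combining these estimates with (9), we find $r\in[0,\kappa]$ such that
$$\mathbb E\,J(\rho_U^{(r)}|p^{(r)})\le(2a^2+2)\kappa n. \tag{14}$$

**Step 5: Use of stability.** Put $b'=be^{-r}$ and $\bar D=\mathbb E\,D(\rho_U^{(r)}\|p^{(r)})$, which is finite. Take as reference distribution that of $(X,O,Z)$, where $X\sim P$, $O\sim W_+^n(\cdot|X)$ and $Z=b'\mathbf e(O)+\xi$.

Now draw $U$, draw $Z\sim\rho_U^{(r)}$, and draw $(X,O)$ from the reference posterior given $Z$. For the rest of this step, information quantities refer to this new distribution. Given $U$, its density with respect to the reference is a function of $Z$ alone.

Let $\Delta$ be the conditional divergence of $(O,Z)$, given $(X,U)$, from the reference distribution given $X$. Under the reference, $Z$ given $X$ has a product distribution of the kind in Fact 4. Applying that fact for each value of $(X,U)$ and averaging, (14) gives
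$$\Delta\le C_a(2a^2+2)\kappa n. \tag{15}$$
The chain rule and (11) give
$$\mathbb E\,D(P_{X|U}\|P)\le\bar D,\qquad \bar D\le\mathbb E\,D(P_{O|U}\|\nu)+\Delta\le I(U;O)+\eta a^2n/2+\Delta.$$

By Fact 1, couple $O$ with a word $\tilde O$ that has distribution $W_+^n(\cdot|X)$ given $(X,U)$, so that $H(O|\tilde O)\le n\phi(\sqrt{\Delta/n})$. Stability yields
$$I(U;\tilde O)\le\mathbb E\,D(P_{X|U}W_+^n\|\nu)\le(1-\tau)\bar D.$$
Since $I(U;O)\le I(U;\tilde O)+H(O|\tilde O)$, we obtain
$$\tau\bar D\le\Delta+\kappa a^2n/2+n\phi(\sqrt{\Delta/n}).$$
In view of (15), we can now fix $\kappa$ so small that $\omega(3\bar D/n)\le1$. This also fixes $\eta$ and $t_*$.

**Step 6: Polynomial approximation.** The drift in (12) has Lipschitz constant $L=1+1/\eta$, and its stationary second moment is $O(n)$. Approximate $Z_t$ by the Euler scheme with $m$ steps of length $t/m$, started at $Z_0$ and driven by the same Brownian motion.

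Within one step, $Z$ moves by $O(\sqrt{n/m})$ in $L^2$. So the $L^2$ errors satisfy
$$\mathrm{err}_{j+1}\le(1+Lt/m)\,\mathrm{err}_j+(Lt/m)\,O(\sqrt{n/m}).$$
A constant $m$ therefore makes the final mean square error at most $n/3$.

By Markov's inequality, there is a starting point $z$ for which this error is at most $n$ and $D(\rho_z^{(r)}\|p^{(r)})\le3\bar D$. Start the scheme at $z$, multiply its result by $e^{-r}$, and add independent Gaussian noise of variance $1-e^{-2r}$. The outcome is $G(g)$, where $g$ is standard Gaussian on $\mathbb R^{(m+1)N}$ and $G$ has a constant Lipschitz bound $\Lambda$. By (8), its distribution is within $W_2$-distance $2\sqrt n$ of $p^{(r)}$. In particular, $\|G\|_{L^2}=O(\sqrt n)$.

Let $G_{\le d}$ be the Hermite expansion of $G$ truncated at degree $d=\lceil q\Lambda^2\rceil$. The Hermite formula for the $L^2$ norm of a gradient gives
$$\mathbb E|G-G_{\le d}|^2\le N\Lambda^2/d\le n.$$
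Polynomial maps of degree at most $d$ form a space of dimension at most $N((m+1)N+1)^d$. Its $L^2$ ball of radius $O(\sqrt n)$ has a $\sqrt n$-net of size at most $\exp(n^c)$, and this net does not depend on $P$. Some member $G'$ of the net has a distribution within $W_2$-distance $4\sqrt n$ of $p^{(r)}$. We can thus couple $G'(g)$ with $O\sim\nu$ so that
$$\mathbb E|G'(g)-b'\mathbf e(O)|^2\le(32+2q)n.$$

Round each block of $G'(g)$ to the letter with the largest coordinate. A wrongly rounded block contributes at least $b'^2/2\ge a^2/18$ to the squared distance. Hence the rounded distribution is within $\bar d$-distance $36(16+q)/a^2\le\delta$ of $\nu$. Let $\mathcal G$ consist of the rounded distributions of all members of the net. ∎

## X. Fine Quantization and Proof of Proposition 2

We first show that, for inputs in $\mathcal Q_n$, the output $Y$ cannot locate $O$ among many small sets.

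**Lemma 4.** For every $\chi>0$ there is $\beta>0$ such that the following holds for large $n$. Let $X\sim Q\in\mathcal Q_n$. Let $A_u\subset\mathcal O^n$ be disjoint sets with $\Pr(O\in A_u)\le e^{-\chi n}$. Let $B_u\subset\mathcal Y^n$ be sets such that each point belongs to at most $e^{\beta n}$ of them. Then
$$\sum_u\Pr(O\in A_u,Y\in B_u)\le2e^{-\beta n}.$$

*Proof:* We begin with a hypercontractive inequality, in the manner of [23]. Consider one channel use with fixed input $x$. Let $f\ge0$ be a function of $O$ with $\|f\|_2=1$. Then
$$1-\|\mathbb E[f|Y]\|_2^2=\sigma\,\mathbb E(f(O)-f(x))^2\ge\sigma\operatorname{Var}f.$$
If $\alpha$ is the smallest positive entry of $W_+$, then
$$\mathbb Ef^2\ln f^2\le\operatorname{Var}(f^2)\le4\|f\|_\infty^2\operatorname{Var}f\le(4/\alpha)\operatorname{Var}f.$$
Put $c_1=\sigma\alpha/4$ and $p=2/(1+c_1)$. Jensen's inequality gives
$$\|f\|_p^2\ge\exp(-c_1\mathbb Ef^2\ln f^2)\ge1-\sigma\operatorname{Var}f\ge\|\mathbb E[f|Y]\|_2^2.$$
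As $p\le2$, this inequality tensorizes by Minkowski's inequality. So, with $w_u(x)=W_+^n(A_u|x)$ and $v_u(x)=W^n(B_u|x)$,
$$\Pr(O\in A_u,Y\in B_u\mid X=x)\le w_u(x)^{(1+c_1)/2}v_u(x)^{1/2}.$$

Choose $\zeta>0$ with $\tau(\chi-\zeta)>\phi(\sqrt\zeta)+2\zeta$, and put $\beta=c_1\zeta/3$. We have $\sum_uw_u\le1$ and $\sum_uv_u\le e^{\beta n}$. By Cauchy–Schwarz, the pairs $(x,u)$ with $w_u(x)<e^{-\zeta n}$ contribute at most $e^{-(c_1\zeta-\beta)n/2}=e^{-\beta n}$.

Let $U$ be the index of the set containing $O$, when there is one. Let $E$ be the event that $U$ is defined and $w_U(X)\ge e^{-\zeta n}$. It suffices to show that $\Pr(E)\le e^{-\zeta n}$. Suppose not, and condition on $E$. Then $H(U)\ge(\chi-\zeta)n$.

Given $(X,U)$, the distribution of $O$ has divergence at most $\zeta n$ from $W_+^n(\cdot|X)$. By Fact 1, couple $O$ with a word $\tilde O$ having the latter distribution, so that $H(U|\tilde O)\le H(O|\tilde O)\le n\phi(\sqrt\zeta)$.

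Take a stable $P$ with $Q\le e^{\sqrt n}P$. The distribution of $X$ given $U=u$ and $E$ is at most $e^{\zeta n+\sqrt n}P/\Pr(U=u|E)$. Stability of $P$ now gives
$$H(U)-n\phi(\sqrt\zeta)\le I(U;\tilde O)\le(1-\tau)\big(H(U)+\zeta n+\sqrt n\big).$$
For large $n$, this contradicts the choice of $\zeta$. ∎

*Proof of Proposition 2:* Take $\beta$ from Lemma 4. Put $j=\lceil5\ln q/\beta\rceil$ and $s=\chi/(4j)$. Choose $\delta$ with $2\phi(2\delta)\le s\theta/200$.

Let $\mu_i=Q_iW_+^n$, and let $\mu$ be their average. The mixture $\mu$ also lies within $2\delta$ of the given center. By Fact 1,
$$\frac1M\sum_iD(\mu_i\|\mu)=H(\mu)-\frac1M\sum_iH(\mu_i)\le2n\phi(2\delta).$$
Let $\pi_i$ be the restriction of $\mu_i$ to $\{\mu_i\le e^{sn}\mu\}$, and let $\pi$ be the average of the $\pi_i$. By (1), $\mu-\pi$ has mass at most $\theta/100$ for large $n$. Therefore
$$\mathcal H_0=\{o:\ \pi(o)\ge\mu(o)/2,\ \mu(o)\ge q^{-2n}\}$$
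has complement of $\mu$-probability at most $\theta/50+q^{-n}$.

Let $O\sim\mu$, and define the contraction $\mathsf Sf(y)=\mathbb E[f(O)|Y=y]$. Unmarked norms are the $L^2$ norms for this pair $(O,Y)$.

**Step 1: Removing small sets that do not expand.** Call a nonempty set $A\subset\mathcal H_0$ *sticky* if
$$\mu(A)\le e^{-2\chi n},\qquad\|\mathsf S1_A\|^2\ge e^{-\beta n/2}\mu(A).$$
Take a maximal collection of disjoint sticky sets $A_u$, and put $B_u=\{\mathsf S1_{A_u}\ge e^{-\beta n}\}$. Each point is in at most $e^{\beta n}$ of the $B_u$.

The sets $A_u\cap\{\mu_i\le e^{sn}\mu\}$ have $\mu_i$-probability at most $e^{-\chi n}$. Apply Lemma 4 to them for each $i$, and average. Since $\mu\le2\pi$ on $\mathcal H_0$, this gives $\sum_u\Pr(O\in A_u,Y\in B_u)\le4e^{-\beta n}$. Moreover,
$$\|\mathsf S1_{A_u}\|^2=\mathbb E[1_{A_u}(O)\,\mathsf S1_{A_u}(Y)]\le\Pr(O\in A_u,Y\in B_u)+e^{-\beta n}\mu(A_u).$$
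Hence $\mu(\bigcup_uA_u)\le5e^{-\beta n/2}$. The set $\mathcal H=\mathcal H_0\setminus\bigcup_uA_u$ has no sticky subset, and $\mu(\mathcal H^c)\le\theta/25$ for large $n$.

**Step 2: Counting eigenvalues.** Let $f\ge0$ be supported on $\mathcal H$, with $\int f\,d\mu\le1$. Then $f\le q^{2n}$. The part of $f$ where $f\le e^{2\chi n}$ has norm at most $e^{\chi n}$. The rest splits into $O(n)$ dyadic level sets, each of probability at most $e^{-2\chi n}$. None of these is sticky. The triangle and Cauchy–Schwarz inequalities give
$$\|\mathsf Sf\|\le e^{\chi n}+O(\sqrt n)e^{-\beta n/4}\|f\|\le e^{\chi n}+e^{-\beta n/5}\|f\|. \tag{16}$$

The positive semidefinite operator $\mathsf A=1_{\mathcal H}\mathsf S^*\mathsf S1_{\mathcal H}$ preserves this class of functions, and $\|\mathsf Af\|\le\|\mathsf Sf\|$. For $o\in\mathcal H$, the function $f_o=1_{\{o\}}/\mu(o)$ is in the class and has norm at most $q^n$. Iterating (16) $j$ times gives $\|\mathsf A^jf_o\|\le3e^{\chi n}$. Thus
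$$\operatorname{tr}\mathsf A^{2j}=\sum_{o\in\mathcal H}\mu(o)\|\mathsf A^jf_o\|^2\le9e^{2\chi n}.$$
At most $9e^{2\chi n+4jsn}=9e^{3\chi n}$ eigenvalues of $\mathsf A$ exceed $e^{-2sn}$. Let $\Pi$ be the projection onto their eigenvectors.

**Step 3: Packing.** Put $f_i=1_{\mathcal H}\pi_i/\mu$. Then $\|f_i\|^2\le e^{sn}$, so $\|\mathsf S(f_i-\Pi f_i)\|\le e^{-sn/2}$.

The density of $Q_iW^n$ with respect to the distribution of $Y$ is $\mathsf S(\mu_i/\mu)$. Its $L^1$ distance from $\mathsf Sf_i$ is $1-\int f_i\,d\mu$, whose average over $i$ is at most $\theta/20$. So this distance is at most $\theta/10$ for at least half of the indices. For two such indices $i\ne i'$,
$$2\theta\le\theta/5+2e^{-sn/2}+\|\Pi f_i-\Pi f_{i'}\|.$$
The corresponding vectors $\Pi f_i$ are therefore $\theta$-separated. They lie in a ball of radius $e^{sn/2}$ in dimension at most $9e^{3\chi n}$. Comparing volumes gives
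$$M/2\le(1+2e^{sn/2}/\theta)^{9e^{3\chi n}},$$
and so $\ln M\le e^{4\chi n}$ for large $n$. ∎

## XI. Conclusion

For every finite memoryless system with one randomizing sender, generating common randomness and then hashing is an optimal way to identify messages under the maximal error criterion. This holds for any number of receivers, with state information and with noisy feedback. The reason is Theorem 2: apart from a label that the receiver can almost decode, an output distribution has a description of subexponential length.

Three questions remain. We do not have a single-letter expression for $\mathcal C$ for general channels with three or more receivers. Theorem 1 does not decide the boundary cases in which its constraints on $A$ can be met only with equality. Finally, the proof needs each output to be memoryless given the sender's view, so it does not cover systems with several senders or with relays.

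## Appendix A: Proof of Lemma 1

We run Marton's coupling sequentially. List the $3n$ symbols of the view in the order in which the sender learns or produces them. In the noncausal model, all the states come first. Under $P$, given the past, $S_t$ has distribution $p_S$ and $F_t$ has distribution $\Gamma(\cdot|X_t,S_t)$.

Put $\tilde P=P(\cdot|E)$. Let $\delta_j$ be the $\tilde P$-mean of the total variation distance between the conditional distributions of symbol $j$, given the past, under $\tilde P$ and $P$. The chain rule and Pinsker's inequality give $\sum_j\delta_j^2\le\frac12\ln(1/c)$.

The sender maintains a virtual history, and draws each virtual symbol according to $\tilde P$ given the virtual past. It transmits the virtual input, so $X_t=\tilde X_t$. When a state or feedback symbol arrives, the sender knows its conditional distribution, and draws the virtual symbol by maximal coupling with it. The virtual history then has distribution $\tilde P$.

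The probability that $V_t\ne\tilde V_t$ is at most the sum of the two values $\delta_j$ belonging to $S_t$ and $F_t$. Summing these $2n$ values and applying Cauchy–Schwarz gives $\mathbb E\,d_H(V^n,\tilde V^n)\le\sqrt{n\ln(1/c)}$. ∎

## Appendix B: Proof of Corollary 2

By Corollary 1, it suffices to evaluate $\mathcal C$. The arguments are standard [24]. The usual cardinality bounds on the auxiliary variables justify the limits $\epsilon\to0$.

*Part (i):* Superposition coding lets receiver $k$ decode the first $k$ layers, which proves the direct part.

For the converse, only the marginal channels matter, so we may assume physical degradation. Given labels satisfying (2), put $M_l=(U_1,\dots,U_l)$. Then
$$H(U_k)\le\sum_{l\le k}H(U_l|M_{l-1})\le\sum_{l\le k}I(U_l;Y_l^n|M_{l-1})+k\epsilon n.$$
Let $T_{l,t}=(M_l,Y_1^{t-1},\dots,Y_l^{t-1})$ for $1\le l<K$, let $T_{K,t}=X_t$, and let $T_{0,t}$ be constant. The chain rule and degradedness give
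$$I(U_l;Y_l^n|M_{l-1})\le\sum_tI(T_{l,t};Y_{l,t}|T_{l-1,t}).$$
Including a uniform time index in the auxiliary variables completes the proof.

*Part (ii):* Given $U$ satisfying (2), put $T_t=(U,Y^{t-1},S_{t+1}^n)$. Then $H(U)-\epsilon n\le I(U;Y^n)\le\sum_tI(T_t;Y_t)$. The Csiszár sum identity gives
$$\sum_t\big[I(T_t;Y_t)-I(T_t;S_t)\big]\ge I(U;Y^n)-I(U;S^n)\ge-\epsilon n.$$
A uniform time index gives the converse.

For the direct part (compare [25]), fix $p(t,x|s)$ with $I(T;S)\le I(T;Y)$. Draw $\lceil e^{n(I(T;Y)+\epsilon)}\rceil$ independent codewords from $p_T^n$. In an auxiliary experiment, choose an index $U$ uniformly, and generate $(S^n,X^n,Y^n)$ from its codeword by $p(s,x,y|t)$.

By soft covering [2], both $S^n$ and $Y^n$ are within total variation $o(1)$ of their i.i.d. distributions, on average over the codebook. Hence, for some codebook, $S^n$ has this property and
$$H(U|Y^n)=H(U)-H(Y^n)+H(Y^n|U)\le\epsilon n+o(n).$$
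In the real system, the sender draws $(U,X^n)$ from its auxiliary conditional distribution given $S^n$. The joint distribution changes by $o(1)$ in total variation, so the entropies change by $o(n)$. This gives (2) at rate $I(T;Y)$. ∎
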